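# A Truncated Lévy Flight in a Stock Market with Many Imitating Agents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bak, Paczuski and Shubik argued from simulations that traders who copy each other can generate fat-tailed price variations. Their only exact result concerned traders who do not copy. We solve their model with imitation, in its diffusion form, in the limit of many agents. With $N$ agents, the price moves by amounts of order one in a time of order $\ln^3N$. On this scale it converges to a symmetric Lévy process with jump density proportional to $1/\sinh^2x$. This is a truncated Lévy flight, Cauchy at short times and Gaussian at long times, and no parameter has to be tuned to obtain it. We also find the joint law of price and trading volume, and the shape of the order book. The previous theory of this model predicted a price diffusion constant of order $N^{-1/2}$, and the theorem shows that this prediction fails.

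## I. INTRODUCTION

Price changes have much fatter tails than a Gaussian. Mandelbrot (1963) described them by a stable law, and Mantegna and Stanley (1995) found that a stable law with truncated tails fits better. A model of a market should produce such a law from the behavior of its traders.

Bak, Paczuski and Shubik (1997), hereafter BPS, proposed imitation as the cause. In their urn model the quotes of buyers and sellers wander randomly and drift toward each other. An agent who has just traded copies the quote of another agent. In simulations, BPS found a Hurst exponent above $1/2$ at short times, with slow convergence to a random walk. They had no analytical result for this case.

We show that, in natural units and on the time scale $\ln^3N$, the price in this model converges to a process $P$ with independent increments and

$$
\mathbb E\,e^{ik(P_t-P_0)}=e^{-t\eta(k)},\qquad \eta(k)=\pi^2\Big(\frac{\pi k}{2}\coth\frac{\pi k}{2}-1\Big). \tag{1}
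$$

The mechanism is as follows. Occasionally one seller's ask wanders to a distance of about $\ln N$ above the price. It is copied, and the copies are copied, until they make up a finite fraction of all asks. Cheap shares become scarce, trading slows down, and the price rises. A buyer can cause a fall in the same way. A single agent can therefore move an arbitrarily large market.

### A. Review of Previous Literature

For traders who do not imitate, BPS obtained the Hurst exponent $1/4$ from the work of Barkema, Howard and Cardy (1996). The closest work on the urn model is that of Tang and Tian (1999). By a heuristic argument they predicted a crossover, at a time independent of $N$, to a random walk with diffusion constant of order $N^{-1/2}$. Burdzy and Quastel (2006) proved a hydrodynamic limit for the same copying rule, without drift and in a bounded domain. Cont and Bouchaud (2000) obtained truncated power laws from a different herding model, which must be tuned close to a percolation threshold. We know of no limit theorem for the price fluctuations of the urn model.

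If the price were fixed, each side of the market would be a Fleming–Viot system with drift. Tough (2023) proved that this system selects the profile $xe^{-x}$. Brunet and Derrida (2026) found a correction of order $\ln^{-2}N$ to its flux by a cutoff argument.

The time scale $\ln^3N$ and the role of rare leaders were discovered for travelling fronts by Brunet, Derrida, Mueller and Munier (2006). They were established for branching Brownian motion with absorption by Berestycki, Berestycki and Schweinsberg (2013), and with selection by Maillard (2016). The one-sided Lévy process in Eq. (2) below is the one found in these works. Their theorems concern one population with a prescribed branching rate. In the market, two populations jointly determine both the absorbing boundary and the branching times.

Several of our tools are borrowed. The weight $(1-1/n)^K$ is used by Villemonais (2014) and Tough. The sine-weighted sum $Z$ is due to Berestycki, Berestycki and Schweinsberg, and the relaxation function $g$ appears in Maillard's work. Products of travelling waves were used as martingales by McKean (1975) and Neveu (1988); see also Hallatschek (2011). The main new step is Proposition 5, which expresses the price and the volume through the two sums $Z^\pm$, uniformly in time.

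### B. Outline

Section II defines the model and states the theorem. Section III shows how the distant quotes determine the price. Section IV finds their fluctuations and completes the proof. Section V draws consequences for fat tails, the Hurst exponent and volume, and Section VI lists what remains open.

## II. DEFINITION OF THE MODEL

### A. The Agents

There are $N=2n$ agents: $n$ sellers with asks $a_i$ and $n$ buyers with bids $b_i$. All bids lie below all asks, and we call $[\max b_i,\min a_i]$ the spread. Between trades the quotes are independent Brownian motions with unit variance rate. Asks have drift $-1$ and bids have drift $+1$.

When the lowest ask meets the highest bid, the two agents trade and exchange roles. The new seller copies the ask of one of the other $n-1$ sellers. The new buyer copies the bid of one of the other $n-1$ buyers. The two choices are uniform and independent.

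This is the diffusion form of the urn model, with the direction of drift fixed by the agent's role as in Model III of Tang and Tian. A drift $D$ is reduced to $1$ by measuring price in units of $1/D$ and time in units of $1/D^2$.

Let $K_t$ be the number of trades up to time $t$. Let $p_t$ be the last transaction price, with $p_0$ any point of the spread. The proof will show that, with probability tending to one, trades do not accumulate during the times considered.

### B. Initial Conditions

The initial quotes lie in a bounded interval independent of $n$. The empirical distributions of asks and of bids converge to laws without atoms. This includes the uniform distributions on adjacent intervals used by BPS.

### C. The Limit Law

Put

$$
L=\ln n+3\ln\ln n,\qquad \theta=\frac{\pi^2}{2L^2},\qquad \lambda=\frac12+\theta .
$$

Let $\Phi$ be the critical Fisher–KPP wave, that is, the solution of $\frac12\Phi''-\Phi'+\frac12\Phi(1-\Phi)=0$ which increases from $0$ to $1$. It can be translated so that $u(z)=e^z\Phi(-z)\sim z$ as $z\to\infty$ (Bramson, 1983). Since $u''=e^{-z}u^2$, the limit $c_0=\lim(u(z)-z)$ exists. For $\operatorname{Re}s\ge0$ define

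$$
\chi(s)=\pi^2s\Big[\frac{\Gamma'(1+s)}{\Gamma(1+s)}+\ln(2\pi^2)-c_0\Big]
=\chi'(0)s+\int_0^\infty(e^{-sx}-1+sx)\frac{\pi^2\,dx}{4\sinh^2(x/2)} . \tag{2}
$$

The second form follows from the integral formula for $\Gamma'/\Gamma$ by an integration by parts. Let $X^+$ and $X^-$ be independent Lévy processes with $\mathbb E\,e^{-s(X^\pm_t-X^\pm_0)}=e^{t\chi(s)}$.

**Theorem.** *There are constants $X_0^\pm$, determined by the limiting initial laws, such that as $n\to\infty$*

$$
\Big(p_{tL^3},\ \frac{K_{tL^3}}{n}-\lambda tL^3-3\ln L\Big)_{t>0}\longrightarrow\Big(\frac{X_t^+-X_t^-}{2},\ -\frac{X_t^++X_t^-}{2}\Big)_{t>0} \tag{3}
$$

*in finite-dimensional distributions. At each time $tL^3$ with $t>0$, the empirical distributions of $a_i-p$ and of $p-b_i$ converge in probability to $xe^{-x}dx$ on $(0,\infty)$.*

For $P=(X^+-X^-)/2$, the reflection formula gives $\chi(s)+\chi(-s)=\pi^2(1-\pi s\cot\pi s)$. Taking $s=-ik/2$ yields Eq. (1).

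## III. WHAT SETS THE PRICE?

Translate prices so that $0$ separates the two limiting initial laws. Fix $T>0$ and a large number $R$. Unless stated otherwise, constants $c,C$ may depend on $R$, $T$ and the initial data, but not on $n$. Note that $e^L\sim nL^3$.

Every statement about sellers has a mirror image for buyers, obtained by replacing $a_i,p$ with $-b_i,-p$. We label sellers by $+$ and buyers by $-$, and often omit the label.

### A. Weighted Sums of Quotes

Define

$$
w_t=L^3\Big(1-\frac1n\Big)^{K_t}e^{\lambda t},\qquad A_t=\frac{w_t}{n}\sum_i\delta_{a_i},\qquad B_t=\frac{w_t}{n}\sum_i\delta_{b_i},\qquad v_t(dx)=e^xA_t(dx).
$$

The weight $w_t$ will turn out to be of order $\omega(t)=1+L^3(1+t)^{-3/2}$. Put $dJ_t=w_{t-}dK_t/n$ and $I_t=t+K_t/n$. In integrals over trades, quotes are evaluated just before the trade and $p$ is its price. Trade times are hitting times of continuous paths, so $K$ and $w$ are predictable.

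At a trade, $\sum f(a_i)$ loses the term $f(p)$, and the rest is multiplied in conditional mean by $n/(n-1)$. The weight cancels this factor. For smooth $f(t,x)$, Itô's formula therefore gives

$$
\begin{aligned}
dA_t(f)&=A_t(\partial_tf+\tfrac12f''-f'+\lambda f)\,dt-f(p)\,dJ+dM(f),\\
dv_t(f)&=v_t(\partial_tf+\tfrac12f''+\theta f)\,dt-f(p)e^p\,dJ+dM(e^xf),
\end{aligned} \tag{4}
$$

where $M(f)$ is a local martingale with

$$
d\langle M(f)\rangle\le (w_{t-}/n)^2\sum_i(f^2+f'^2)(a_i)\,dI . \tag{5}
$$

Set $\ell=L+3R$ and $\vartheta=\pi^2/(2\ell^2)$, so that $\theta-\vartheta=O(L^{-3})$. Define

$$
S(x)=\frac{\ell}{\pi}\sin\frac{\pi x}{\ell},\qquad Z_t=\frac{2\pi^2}{\ell^3}\,v_t(S),\qquad Y_t=w_t^2\sum_ie^{3(a_i-L)/2}.
$$

Let $\sigma$ be the smaller of $TL^3$ and the first time at which one of the following occurs, on either side of the market:

- (a) $|\ln(w_t/\omega(t))|\ge R$;
- (b) $\min a_i\le-R$;
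- (c) $|Z_t|\ge e^R$;
- (d) $\max a_i\ge\ell-1$.

Up to and including $\sigma$ we have $|p|\le R$ and $w\asymp\omega$. In a unit of time, $I$ increases by at most $C$ and $J$ by at most $C\omega$. Thus $I_\sigma+J_\sigma\le CL^3$, and all the stopped local martingales below are true martingales. Moreover

$$
v_t(1+|S|)\le CL^3 . \tag{6}
$$

Indeed, asks below $1$ contribute at most $Cw$. The others are controlled by (c), because $S\ge1/2$ on $[1,\ell-1]$ and a trade at most doubles a positive sum.

Suppose that $|f|+|f'|$ is at most $CL$ on $[-R,\ell]$ and at most $\beta_t(1+\ell-x)^3$ on $[\ell/2,\ell]$. Splitting the sum (5) at $\ell/2$ and using (6), we get

$$
d\langle M(e^xf)\rangle\le(C\beta_t^2L^6Y+n^{-1/4})\,dI . \tag{7}
$$

We also need the Dirichlet heat kernel of $(0,\ell)$, multiplied by $e^{\vartheta u}$ and continued as an odd function:

$$
k_u(x,z)=\frac2\ell\sum_{j\ge1}e^{-(j^2-1)\vartheta u}\sin\frac{j\pi x}{\ell}\sin\frac{j\pi z}{\ell}.
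$$

In the variables $u/\ell^2,x/\ell,z/\ell$, the function $\ell k$ does not depend on $n$. It is odd about both ends of the interval. Where $x$ is separated from $z$ and its mirror images, it is smooth and vanishes to all orders as $u\to0$.

**Lemma 1.** *For $0\le s\le t\le TL^3$,*

$$
\mathbb E[Y_t;\,t<\sigma]\le\frac{C}{L^3},\qquad \mathbb E\int_{s\wedge\sigma}^{t\wedge\sigma}Y\,dI\le\frac{C(1+t-s)}{L^3},
$$

$$
\mathbb E\sup_{s\le u\le t}|Z_{u\wedge\sigma}-Z_{s\wedge\sigma}|^2\le\frac{C(1+t-s)}{L^3}+\frac{C}{1+s}.
$$

*Proof.* Take a smooth $q$ supported in $(\ell/2,\ell)$ with $0\le q(z)\le e^{(z-L)/2}$, equal to the upper bound on $[3\ell/4,\ell-1]$. Put $q_u(x)=e^{(\theta-\vartheta)u}\int k_u(x,z)q(z)dz$. This is nonnegative on $[0,\ell]$.

For $|x|\le R$ and $z\in[\ell/2,\ell]$, Taylor's formula in the scaled variables gives

$$
|k_u(x,z)|\le CL^{-3}(\ell-z)\min(1,u/L^2)^{3/2}.
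$$

Hence $|q_u(x)|\le CL^{-3}/\omega(t)$ for $|x|\le R$ and $u\le t$.

Apply (4) to the test function $q_{t-s}$, up to time $s=t\wedge\sigma$. The drift vanishes. The initial term, the integral against $J$, and the negative part of the value at $\sigma$ are each at most $C/\omega(t)$. Therefore $\mathbb E[v_t(q);t<\sigma]\le C/\omega(t)$. Asks above $3\ell/4$ contribute at most $C\omega L^{-3}v_t(q)$ to $Y_t$. By (6), the others contribute at most $CL^3e^{-L/8}$. This proves the first bound.

The compensator of $Y$ is at most $Y\,dt-Y\,dK/n$. Since $Y\ge0$, the second bound follows from the first. Finally,

$$
dZ=(\theta-\vartheta)Z\,dt+\frac{2\pi^2}{\ell^3}\big[-S(p)e^p\,dJ+dM(e^xS)\big]. \tag{8}
$$

The finite-variation part changes by at most $C(1+t-s)L^{-3}+C(1+s)^{-1/2}$. Eq. (7) and Doob's inequality control the martingale. ∎

### B. The Market Near the Price

The two sides of the market can be described by one function,

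$$
F_t(x)=A_t((x,\infty))-B_t((x,\infty)).
$$

It increases up to the spread, equals $w_t$ there, and then decreases. Its derivative is $B_t-A_t$. Apply (4) and its mirror image to $f(x)=\int_{-\infty}^x\varphi$, with $\varphi\in C_c^\infty$. The trade terms cancel, leaving

$$
d\!\int F_t\varphi=\Big[\int F_t(\tfrac12\varphi''+\lambda\varphi)-(A_t+B_t)(\varphi)\Big]dt+\text{martingale}. \tag{9}
$$

This suggests the limit equation

$$
\partial_sF=\tfrac12F''-|F'|+\tfrac12F . \tag{10}
$$

Apart from the linear term, it is the viscous Hamilton–Jacobi equation studied by Benachour, Roynette and Vallois (1997). Positive multiples of solutions are solutions. Bounded solutions obey the comparison principle, because the difference of two of them solves a linear equation with bounded drift.

We use the following convention in the rest of this section. If countably many random quantities tend to zero in probability, there are events of probability tending to one on which each of them tends to zero uniformly. We argue along an arbitrary sequence of outcomes chosen from such events.

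Consider $C^2$ functions $f$ that have limits at $\pm\infty$ and whose derivatives vanish there. By (5), $\langle M(f)\rangle_\sigma\le C_fL^9/n$. We may therefore assume $\sup_{t\le\sigma}|M_t(f)|\to0$ for a countable dense set of such $f$. On a bounded time window, the other terms of (4) are at most $C\omega\|f\|_{C^2}$. So the martingale increments on such windows are $o(\omega)$, uniformly over compact sets of test functions. By Riemann sums, this extends to smooth time-dependent test functions.

**Lemma 2.** *Let $t_n\le\sigma$ and $t_n\to t_\infty\in[0,\infty]$. Along a subsequence, the functions $F_{t_n+s}(x)/\omega(t_n)$, defined for $-t_n\le s\le0$, converge locally uniformly. The limit $F$ is bounded and continuous, and it solves (10) classically for $-t_\infty<s<0$. Also $w_{t_n+s}/\omega(t_n)\to\max F(s,\cdot)$, and limit points of the spread are maxima of $F(s,\cdot)$.*

*Proof.* These functions have bounded variation in $x$. By (9) they are, asymptotically, weakly equicontinuous in $s$. Helly's theorem gives a subsequence converging in $L^1_{\rm loc}$, locally uniformly in $s$.

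Next use in (4) the backward solution that makes the drift vanish, with terminal value $f\ge0$. Dropping the trade term gives, for fixed $0<\delta\le1$ and $t\ge\delta$,

$$
A_t(f)\le\omega(t)\big(C\delta^{-1/2}\|f\|_1+o(1)\big).
$$

Thus, after the initial time, all limits of $A/\omega$ and $B/\omega$ have bounded densities. It follows that $F$ is Lipschitz in $x$ and that the convergence is locally uniform.

The two limiting densities lie on opposite sides of a point, so their sum is $|F'|$. Hence (9) yields (10) in the weak sense. Interior parabolic regularity makes $F$ a classical solution.

At the initial time the limit is continuous by assumption. The functions are unimodal and $w_t\le L^3e^{\lambda t}$, so the convergence is uniform there as well. The last assertions follow because the spread meets $[-R,R]$. ∎

### C. The Opening Period

**Lemma 3.** *If $R$ is large, then $\sigma\to\infty$ in probability. For fixed $t$, $Z_t^\pm$ converges in probability to a constant $z_\pm(t)$. As $t\to\infty$, $z_\pm(t)$ converges to a number $z_\pm>0$ that does not depend on $R$ or $T$.*

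*Proof.* By Lemma 2, every limit $\bar F$ of $F_t/L^3$ on a bounded interval before $\sigma$ solves (10). Its initial value is a fixed continuous function with compact support, equal to $1$ at $0$. By comparison, $\bar F$ is unique.

Let $\nu$ be uniform on a bounded subinterval of $[0,\infty)$. Start a Brownian motion with drift $-1$ from $\nu$ and kill it at $0$. Let $F^\nu(t,x)$ be $e^{t/2}$ times the probability that it is alive and above $|x|$ at time $t$. This function solves (10). The reflection principle gives

$$
F^\nu(t,0)\ge c(1+t)^{-3/2},\qquad F^\nu(t,x)\le C(1+t)^{-3/2}(1+|x|)e^{-|x|},
$$

and shows that $\int_0^\infty(1+x)e^xF^\nu dx$ is a positive constant.

For suitable $\nu_1,\nu_2$ we have $\frac12F^{\nu_1}\le\bar F\le F^{\nu_2}$ initially, and hence at all times. Consequently $\max\bar F\asymp(1+t)^{-3/2}$, and the maxima lie in a bounded interval. The quantity

$$
z_+(t):=2\pi^2\!\int xe^x\max(-\bar F',0)\,dx=2\pi^2\!\int_0^\infty(1+x)e^x\bar F\,dx+O((1+t)^{-3/2})
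$$

is bounded, and it is bounded away from zero for large $t$. All these constants depend only on the initial data.

By (4), $e^{-\lambda t}A_t(e^{2x})$ is a positive supermartingale. So $A_t(e^{2x})/L^3$ stays bounded on a bounded time interval, outside an event of arbitrarily small probability. This excludes (d). It also supplies the uniform integrability needed for $Z_t^+\to z_+(t)$. For large $R$, the bounds on $\bar F$ exclude (a), (b) and (c) at bounded times.

Finally, Lemma 1 gives $|z_+(t)-z_+(s)|^2\le C/(1+s)$ for $t\ge s$. ∎

### D. The Influence of Distant Quotes

The noise comes from quotes near $L$, and it reaches the price after a delay of order $L^2$. The delay is described by

$$
g(u)=\sum_{j\ge1}(-1)^{j+1}j^2e^{-(j^2-1)\pi^2u/2},\qquad h(u)=\sum_{j\ge1}j^2e^{-(j^2-1)\pi^2u/2}.
$$

The function $\pi^2e^{-\pi^2u/2}g(u)$ is the density of a sum of independent exponential variables with rates $j^2\pi^2/2$, $j\ge1$ (Biane, Pitman and Yor, 2001). Writing it as a convolution with the first exponential shows that $g$ increases from $0$ to $1$. All derivatives of $g$ vanish at $0$. Define

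$$
\alpha_\pm(t)=z_\pm\,(h-g)(t/\ell^2)+\int_0^{t/\ell^2}Z^\pm_{t-\ell^2u}\,g'(u)\,du . \tag{11}
$$

Thus $\alpha/h(t/\ell^2)$ is a weighted average of $z$ and past values of $Z$. For $t\ge1$ we have $h(t/\ell^2)\asymp\omega(t)$, with absolute constants. Also

$$
\ell^2\alpha'(t)=z\,(h-g)'(t/\ell^2)+\int_0^{t/\ell^2}Z_{t-\ell^2u}\,g''(u)\,du , \tag{12}
$$

so $\alpha'(t)=o(\omega(t))$ when $t\to\infty$.

**Lemma 4.** *In Lemma 2, suppose that $t_n\to\infty$ and $\alpha_\pm(t_n)/\omega(t_n)\to\bar\alpha_\pm$. Then*

$$
|F(s,\pm x)-\bar\alpha_\pm(1+x)e^{-x}|\le Ce^{-x}\qquad(s\le0,\ x>2R).
$$

*Proof.* We subtract from the heat kernel the multiple of $S$ that cancels its slope at $\ell$:

$$
\gamma_u(z)=-\frac{\ell^3}{2\pi^2}\,\partial_xk_u(\ell,z),\qquad \tilde k_u(x,z)=k_u(x,z)-\frac{2\pi^2}{\ell^3}\gamma_u(z)S(x).
$$

Explicitly,

$$
\tilde k_u(x,z)=\frac2\ell\sum_{j\ge2}e^{-(j^2-1)\vartheta u}\sin\frac{j\pi z}{\ell}\Big[\sin\frac{j\pi x}{\ell}+(-1)^jj\sin\frac{\pi x}{\ell}\Big].
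$$

For $2R\le z\le\ell/4$ we have four estimates:

$$
|\tilde k_u|+|\partial_x\tilde k_u|\le CzL^{-5}(1+\ell-x)^3e^{-u/L^2}\qquad(\ell/2\le x\le\ell), \tag{13}
$$

$$
\partial_u\gamma_u(z)=\ell^{-2}z\,g'(u/\ell^2)+O(z^3L^{-4}e^{-u/L^2}), \tag{14}
$$

$$
|\tilde k_u|\le Cz(z^2+u)^{-3/2}\qquad(|x|\le R), \tag{15}
$$

$$
\tilde k_u=2\pi^2\ell^{-3}xz\,(h-g)(u/\ell^2)+O(z^3u^{-5/2})\qquad(|x|\le R). \tag{16}
$$

The first two are Taylor's formula in the scaled variables. Both functions are odd in $z$, and $\tilde k$ vanishes to third order at $x=\ell$. For (15) with $u\le L^2$, bound $k$ by the half-line kernel, which is at most $Czu^{-3/2}e^{-z^2/(8u)}$, and use $|\gamma_u(z)|\le Cz$. For $u\ge L^2$ use the series. Eq. (16) follows from the series and $|\sin a-a|\le|a|^3$.

Fix a smooth $\varphi\ge0$ with compact support in $(2R,\infty)$. Let $f(z)$ be $e^{-z}\int_{-\infty}^z\varphi$, cut off smoothly between $\ell/5$ and $\ell/4$. Up to $o(1)$, and using (6),

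$$
v_t(f)=\int F_t\varphi,\qquad \int f=\int\varphi e^{-x},\qquad \bar f:=\int zf(z)\,dz=\int\varphi(1+x)e^{-x}.
$$

Put $f_u(x)=e^{(\theta-\vartheta)u}\int\tilde k_u(x,z)f(z)dz$. Its $C^1$ norm is bounded. For $u\le L^2$ this holds because the heat flow contracts that norm and the subtracted term is $O(L^{-2})$; for larger $u$ it follows from the series. For $t\le\sigma$, Eq. (4) gives

$$
v_t(f)=v_0(f_t)-\int_0^tf_{t-s}(p)e^p\,dJ_s+\int_0^te^{(\theta-\vartheta)u}\Big(\int f\,\partial_u\gamma_u\Big)Z_{t-u}\,du+\mathcal N_t , \tag{17}
$$

where $\mathcal N_t$ is the martingale term, stopped at $t\wedge\sigma$. By (7), (13) and Lemma 1, $\mathbb E\,\mathcal N_t^2\le C_\varphi L^{-5}$. Hence the maximum of $|\mathcal N_t|$ over a grid of mesh $1/L$ in $[0,TL^3]$ tends to zero in probability. We impose this for a countable dense set of $\varphi$.

Now let $t\to\infty$ along grid points. By (14), the last integral in (17) equals $\bar f$ times the integral in (11), up to $o(1)$. Split the integral against $J$ at a fixed integer $s_0$ and at $t/2$.

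- By (15), the part over $[t/2,t]$ is at most $C\omega(t)\int f$. This $C$ does not depend on $\varphi$, because $\sum_{j\ge0}z(z^2+j)^{-3/2}\le3$.
- The part over $[s_0,t/2]$ is at most $C_\varphi t^{-3/2}(t+L^3s_0^{-1/2})\le C_\varphi\omega(t)(t^{-1/2}+s_0^{-1/2})$.
- By (16) and (8), the part over $[0,s_0]$ combines with $v_0(f_t)$ to give $\bar f\,(h-g)(t/\ell^2)Z_{s_0}+o(\omega(t))$. Here we impose that the martingale in (8) vanishes on $[0,s_0]$, and that $Z_{s_0}\to z(s_0)$.

Let $n\to\infty$ and then $s_0\to\infty$. Since $\alpha'=o(\omega)$, we obtain

$$
\Big|\int\big(F(s,x)-\bar\alpha_+(1+x)e^{-x}\big)\varphi\,dx\Big|\le C\int\varphi e^{-x}dx .
$$

This proves the lemma. ∎

### E. A Formula for the Price

**Proposition 5.** *Let $T_n\to\infty$. In probability, uniformly over $T_n\le t\le\sigma$,*

$$
w_te^{\pm p_t}=\alpha_\pm(t)+o(\omega(t)),\qquad \sup_x\big|F_t(p_t+x)/w_t-(1+|x|)e^{-|x|}\big|\to0 .
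$$

*The first relation also holds with $p_t$ replaced by any point of the spread.*

*Proof.* It suffices to identify every limit $F$ in Lemma 4. Suppose first that $\bar\alpha_\pm>0$. Define $W$ and $x_*$ by $We^{\pm x_*}=\bar\alpha_\pm$. Then

$$
F_*(x)=W(1+|x-x_*|)e^{-|x-x_*|}
$$

is a stationary $C^2$ solution of (10). The ratio $U=F/F_*$ is bounded. Since $|F_*'|\le F_*$, it satisfies $|\partial_sU-\frac12U''|\le2|U'|$.

Given $\delta>0$, Lemma 4 provides $\rho$ such that $|U-1|\le\delta$ for $|x|\ge\rho$ and all $s$. On $[-\rho,\rho]$, the positive function $q(x)=2e^{5\rho}-e^{5x}$ satisfies $\frac12q''+2|q'|\le-c_\rho q$ with $c_\rho>0$. The maximum principle gives

$$
|U(s,x)-1|\le\delta+Ce^{-c_\rho(s-s')}q(x)\qquad(s'<s).
$$

Letting $s'\to-\infty$ and then $\delta\to0$ shows that $F=F_*$.

If $\bar\alpha_+\bar\alpha_-=0$, apply the upper bound in this argument with $\bar\alpha_\pm+\delta$ in place of $\bar\alpha_\pm$. Letting $\delta\to0$ gives $F=0$. This contradicts $\max F\ge e^{-R}$.

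Since $F_*$ has a single maximum, the spread shrinks to $x_*$, and $w/\omega\to W$ on $[t_n-1,t_n]$. Without a trade in that interval, $w$ would grow by the factor $e^\lambda$. So the last trade lies in the interval, and $p_{t_n}\to x_*$. ∎

By Lemma 3, we can fix $T_n\to\infty$ with $T_n\le L$ and $\mathbb P(\sigma>T_n)\to1$. Put $t_1=L^{5/2}$.

**Corollary 6.** *Let $R$ be large. With probability tending to one, $\sigma<TL^3$ implies that $Z^+$ or $Z^-$ leaves $[e^{-R/2},e^{R/2}]$ during $[T_n,\sigma)$. Moreover $\mathbb P(\sigma>t_1)\to1$, and $Z^\pm\to z_\pm$ uniformly on $[T_n,t_1]$, in probability.*

*Proof.* Suppose that both sums stay in this interval. Times before $T_n$ have vanishing weight in (11). So $|\ln(\alpha_\pm/\omega)|\le R/2+O(1)$, with an absolute constant. Proposition 5 then excludes (a) and (b) at time $\sigma$.

Negative asks contribute $O(\omega/L^3)=o(1)$ to $Z$. Hence $|Z_\sigma|\le2e^{R/2}+o(1)$, which excludes (c). An ask at $\ell-1$ would contribute about $2\pi^2we^{3R-1}>e^{2R}$ to $Z$, which excludes (d).

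By Lemmas 1 and 3, $Z^\pm\to z_\pm$ uniformly on $[T_n,t_1\wedge\sigma]$. The remaining claims follow. ∎

## IV. FLUCTUATIONS OF THE MARKET

The linear sums $Z^\pm$ determine the price. To find their law we use a nonlinear functional, which accounts for the whole family descended from a distant quote.

### A. A Travelling Wave as Test Function

Write $\zeta(u)=e^{-u}-1+u$.

**Lemma 7.** *There are functions $\psi=\psi_n$, not depending on $R$, with the following properties. For each fixed $\rho>0$ and large $n$, the equation*

$$
\tfrac12\psi''-\psi'+\lambda\psi=\tfrac12\psi'^2+\lambda\zeta(\psi) \tag{18}
$$

*holds on $[-\rho,L+\rho]$, and:*

1. *On this interval, $\psi(x)=e^{x-L}[(1+o(1))S(x)+O(1)]$ and $|\psi'-\psi|+|\psi''-\psi|\le Ce^{x-L}$.*
2. *For $|x|\le\rho$, $\psi(x)=e^{x-L}(x-c_0+o(1))$.*
3. *$\psi(L+\cdot)$ converges locally uniformly to a positive function that increases to infinity.*
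4. *On $[\ln L,L+\rho]$, $\psi(x)\asymp e^{x-L}\min(x,L+\rho+1-x)$, with constants depending only on $\rho$.*

*Proof.* Let $\Phi_n$ solve $\frac12\Phi_n''-\Phi_n'+\lambda\Phi_n(1-\Phi_n)=0$, with the same value and slope as $\Phi$ at $0$. Put $\psi(x)=-\ln(1-\Phi_n(x-L))$. Substitution gives (18). Continuous dependence on $\lambda$ gives property 3.

The function $u(z)=e^z\Phi_n(-z)$ satisfies $u''+(\pi/L)^2u=2\lambda e^{-z}u^2$. For a large fixed $z_0$ and large $n$, we have $|u(z_0)|\le2z_0$ and $|u'(z_0)|\le2$. As long as $|u|\le3z$, variation of constants gives

$$
|u(z)|\le2z+18z\int_{z_0}^\infty s^2e^{-s}ds<3z .
$$

So this bound holds for all $z\ge z_0$. The same formula shows that $u'$ and $u''$ are bounded up to $L+\rho$, and that

$$
u(z)=c_n'\,\frac L\pi\sin\frac{\pi z}{L}+c_n''\cos\frac{\pi z}{L}+O(z^2e^{-z}).
$$

By dominated convergence, the coefficients tend to those of $\Phi$, so $c_n'\to1$ and $c_n''\to c_0$. Setting $z=L-x$ gives properties 1, 2 and 4. ∎

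### B. An Approximate Martingale

For $t\ge t_1$, define

$$
y=\tfrac12\ln(\alpha_+\alpha_-),\qquad \xi=\ln w-y,\qquad \Psi_r^+=e^\xi\sum_i\psi(a_i+y+r),
$$

and define $\Psi_r^-$ in the same way with $-b_i$. The process $y$ is a differentiable approximation of $\ln w$. Terms with argument below $\ln L$ contribute $O(ne^{-L}L\ln L)=o(1)$ to these sums. In particular $\Psi_r\ge-o(1)$.

Choose $\delta_n\to0$ so slowly that $|we^{\pm p}-\alpha_\pm|<\delta_n$ on $[t_1,\sigma]$ with probability tending to one. Fix a large $m$. Let $\tau$ be the first time from $t_1$ on at which this inequality fails, or one of $\Psi_0^\pm$ leaves $(1/m,m)$, or $\sigma$ is reached. We discard the event, of vanishing probability, that $\sigma\le t_1$ or that the inequality fails at $t_1$. On $[t_1,\tau]$ we then have

$$
\alpha_\pm\asymp1,\qquad |y|\le R+1,\qquad \xi=o(1).
$$

From now on, $Y$ and $\mu_t=L^{-3}v_t(1)$ are summed over the two sides. Both are bounded, by (6). With $\kappa=1/(2\pi^2)$, property 1 gives

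$$
\Psi_r=\kappa e^rZ+O(\mu)+o(1),\qquad \mu\le C/\rho+Ce^{\rho/2}Y+o(1) \tag{19}
$$

for each fixed $\rho\ge1$. For the second bound, split the asks at $\rho$ and $L-\rho$, and use $S\ge2\rho/\pi$ in between.

Let $\mathcal W$ be a deterministic interval of length $L^2$, intersected with $[t_1,\tau]$. Uniformly in the choice of this interval,

$$
\mathbb E\sup_{\mathcal W}\big(|\alpha-Z|+L^2|y'|\big)^2\to0,\qquad \mathbb E\Big(\int_{\mathcal W}\mu\,dt\Big)^2\le CL^2 . \tag{20}
$$

The first bound follows from (11), (12) and Lemma 1. Indeed $\int g'=1$ and $\int g''=0$, both integrands decay exponentially, and $Z$ changes by $o(1)$ in mean square over a time $L^{9/4}$. Eq. (12) also gives the deterministic bound $|\alpha'|+|y'|\le CL^{-2}$.

For the second bound, apply (4) to $Q(x)=x(\ell-x)/\ell$, for which $\frac12Q''=-1/\ell$. This expresses $\ell^{-1}\int_{\mathcal W}v_t(1)dt$ as a martingale increment plus terms that are $O(L^3)$ by (6). By (7) and Lemma 1, the martingale increment has second moment $O(L^6)$.

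Let

$$
\mathcal E(x)=\exp(-\kappa e^x),\qquad \mathcal E^\sharp(x)=\tfrac12e^x(x-c_0)\,\mathcal E(x).
$$

For $r=(r_+,r_-)$ and $x=(x_+,x_-)$, put

$$
\Pi_t=e^{-\Psi^+_{r_+}-\Psi^-_{r_-}},\qquad E_r(x)=\mathcal E(x_++r_+)\,\mathcal E(x_-+r_-),
$$

$$
E_r^\sharp(x)=\mathcal E^\sharp(x_++r_+)\,\mathcal E(x_-+r_-)+\mathcal E(x_++r_+)\,\mathcal E^\sharp(x_-+r_-).
$$

We allow $r_\pm=-\infty$, meaning that this side is omitted. Eqs. (19), (20) and Lemma 1 imply

$$
\sup_{t\ge t_1}\mathbb E\big[|\Pi_t-E_r(\ln\alpha(t))|;\,t<\tau\big]\to0,\qquad \frac1{L^3}\,\mathbb E\int_{t_1}^\tau|\Pi-E_r(\ln\alpha)|\,dI\to0 . \tag{21}
$$

**Proposition 8.** *Fix $r$. Uniformly over $t_1\le s\le t\le TL^3$, and over variables $|\Theta|\le1$ that are known at time $s$,*

$$
\mathbb E\,\Theta\Big[\Pi_{t\wedge\tau}-\Pi_{s\wedge\tau}-\frac1{L^3}\int_{s\wedge\tau}^{t\wedge\tau}E_r^\sharp(\ln\alpha(u))\,du\Big]\to0 .
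$$

*Proof.* Write $\psi_i$ for the summands of $\Psi^\pm_{r_\pm}$, without the factor $e^\xi$. Let $G=\sum\zeta(\psi_i)$, summed over both sides. By property 1 and (6),

$$
\sum(|\psi_i|+|\psi_i'|+|\psi_i''|)\le C,\qquad \sum(\psi_i^2+\psi_i'^2+\psi_i''^2)\le CY . \tag{22}
$$

Between trades, $d\xi=\lambda\,dt-dy$. By (18), the drift of $\Psi$ is

$$
e^\xi\sum\big[\tfrac12\psi_i'^2+\lambda\zeta(\psi_i)+(\psi_i'-\psi_i)y'\big].
$$

In $e^{-\Psi}$, the Itô correction $\frac12e^{2\xi}\sum\psi_i'^2$ cancels the first term up to $O(|\xi|Y)$.

At a trade, $\Delta\Psi^+=e^\xi\psi_j+O(1/n)$, where $j$ is the seller who is copied. Its conditional mean is exactly $-e^\xi\psi(p+y+r_+)$. Since $e^{-\Delta\Psi}-1=-\Delta\Psi+\zeta(\Delta\Psi)$, the conditional mean of $e^{-\Delta\Psi^+}-1$ is

$$
e^\xi\psi(p+y+r_+)+\frac1n\sum_{\rm sellers}\zeta(\psi_i)+O\big(|\xi|Y/n+n^{-2}\big).
$$

This is $O(1/n)$. The two sides choose independently, so their contributions add, up to $O(n^{-2})$. Altogether,

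$$
\begin{aligned}
\frac{d\Pi}{\Pi}={}&d(\text{martingale})+\sum_\pm e^\xi\psi(\pm p+y+r_\pm)\,dK+G\Big(\frac{dK}{n}-\lambda\,dt\Big)\\
&+O(\mu|y'|)\,dt+O(|\xi|Y+1/n)\,dI .
\end{aligned} \tag{23}
$$

The process $\Pi$ is bounded. We treat the terms in turn.

*The error terms.* The last one has vanishing expected integral, by Lemma 1. For the other, apply the Cauchy–Schwarz inequality and (20) on each of $O(L)$ windows. The total is $O(L)\cdot o(L^{-2})\cdot O(L)=o(1)$.

*The term containing $G$.* We have $dK/n-\lambda\,dt=-d\xi-dy+O(n^{-2})dK$. The part with $dy$ contributes at most $CL^{-2}\,\mathbb E\int Y\,dt=o(1)$. The process $\xi$ is predictable and has finite variation, so

$$
\int(\Pi G)_{u-}\,d\xi_u=[\Pi G\xi]-\int\xi_u\,d(\Pi G)_u .
$$

By (22) and Itô's formula, the drift of $\Pi G$ between trades is $O(Y)$. At a trade, the conditional means of $|\Delta G|$ and $|\Delta\Pi|$ are $O(Y/n+n^{-2})$ and $O(1/n)$. Thus the compensator of $\Pi G$ is $O(Y+1/n)\,dI$. The martingale part has zero mean against $\Theta$. What remains is at most $C\sup|\xi|\,(1+\mathbb E\int Y\,dI)=o(1)$.

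*The term at the price.* Before $\tau$, $\pm p+y=\ln\alpha_\pm+o(1)$, and a trade at time $\tau$ contributes only $O(e^{-L})$. By property 2 and (21), this term may be replaced by

$$
\frac{2}{L^3}\int E_r^\sharp(\ln\alpha)\,\frac{dK}{n}.
$$

The increments of $K/n-\lambda t$ are bounded on $[t_1,\tau]$, and the integrand has time derivative $O(L^{-2})$. An integration by parts replaces $dK/n$ by $\lambda\,dt$, with error $O(L^{-2})$. Since $2\lambda\to1$, the proposition follows. ∎

### C. Removing the Stopping Time

**Lemma 9.** *Given $T$ and $\varepsilon>0$, one can choose $m$ and then $R$ so that $\limsup_n\mathbb P(\tau<TL^3)\le\varepsilon$.*

*Proof.* We first bound the probability that $\Psi_0$ leaves $(1/m,m)$ at time $\tau$. Fix $\beta>0$. There is an $m$, independent of $R$, such that for $|r|\le2\beta$ and large $n$,

$$
\Psi_0\le1/m\ \Rightarrow\ \Psi_r\le1,\qquad\qquad \Psi_0\ge m\ \Rightarrow\ \Psi_r\ge1 .
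$$

In the first case, property 3 bounds all $a_i+y-L$ above by an absolute constant. Property 4 then gives $\Psi_r\le C_\beta/m+o(1)$. In the second case, either one argument is so large that its term alone gives $\Psi_r\ge1$, or property 4 gives $\Psi_r\ge c_\beta m-o(1)$.

Apply Proposition 8 to one side, from $t_1$ to $\tau$, and average over $r$ in an interval of length $\beta$. The averaged integral is at most $C_0T/\beta$ in absolute value, where $C_0=\int|\mathcal E^\sharp|$ is an absolute constant. At time $t_1$ we have $\Psi_r\to\kappa e^rz$. The intervals $[\beta,2\beta]$ and $[-2\beta,-\beta]$ give, respectively,

$$
e^{-1}\,\mathbb P(\Psi_0(\tau)\le1/m)\le\exp(-\kappa ze^\beta)+C_0T/\beta+o(1),
$$

$$
(1-e^{-1})\,\mathbb P(\Psi_0(\tau)\ge m)\le\kappa ze^{-\beta}+C_0T/\beta+o(1).
$$

Both bounds are small when $\beta$ is large, whatever the value of $R$. This fixes $m$.

It remains to exclude $\tau=\sigma<TL^3$. Before $\tau$ we have $\Psi_0<m$. Hence $x_i:=a_i+y\le L+\rho$, with $\rho$ depending only on $m$. For $R\ge\rho+2$,

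$$
0\le(\ell-a_i)-(L+\rho+1-x_i)\le4R .
$$

Now $Z=(2\pi^2+o(1))\,e^\xi\sum e^{x_i-L}S(a_i)$, and $S(a)\asymp\min(a,\ell-a)$ with absolute constants. Comparing term by term with property 4 gives

$$
c_m\le Z^\pm\le C_mR\qquad\text{on }[t_1,\tau),
$$

where $c_m$ and $C_m$ do not depend on $R$. For large $R$ this interval lies inside $[e^{-R/2},e^{R/2}]$. Corollary 6 then shows that $\mathbb P(\tau=\sigma<TL^3)\to0$. ∎

### D. Identification of the Limit

Let $V_t=(\ln w+p,\ \ln w-p)$, evaluated at time $\max(tL^3,t_1)$. By Lemma 9, $\sup_{t\le T}|V_t|$ is tight. By Proposition 5 and Corollary 6, $V_0\to(\ln z_+,\ln z_-)$.

The bounds on $\Pi$, $E_r$ and $E_r^\sharp$ do not depend on $m$ or $R$. We can therefore combine Proposition 8, Eq. (21) and Lemma 9, and let $\varepsilon\to0$. The result is

$$
\mathbb E\,\Theta\Big[f(V_t)-f(V_{t'})-\int_{t'}^tf^\sharp(V_u)\,du\Big]\to0 \tag{24}
$$

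for $(f,f^\sharp)=(E_r,E_r^\sharp)$, for $0\le t'\le t$, and for bounded $\Theta$ determined by $V$ up to $t'$. The pairs $(f,f^\sharp)$ satisfying (24) form a linear space. By tightness, it is closed under bounded, locally uniform convergence.

For $\operatorname{Re}s>0$,

$$
\int e^{sx}\mathcal E(x)\,dx=\kappa^{-s}\Gamma(s),
$$

$$
\int e^{sx}\mathcal E^\sharp(x)\,dx=\tfrac12(\partial_s-c_0)\big[\kappa^{-s-1}\Gamma(s+1)\big]=\chi(s)\,\kappa^{-s}\Gamma(s).
$$

Let $s\ne0$ be imaginary, and choose $\delta$ with $e^{-s\delta}\ne1$. The difference $\mathcal E(x)-\mathcal E(x+\delta)$ is integrable. By continuity in $s$,

$$
\int e^{sr}\big[\mathcal E(x+r)-\mathcal E(x+r+\delta)\big]dr=(1-e^{-s\delta})\kappa^{-s}\Gamma(s)\,e^{-sx}.
$$

The same integral with $\mathcal E^\sharp$ has an extra factor $\chi(s)$. Both integrals converge boundedly and locally uniformly in $x$. Apply this in each variable, omitting a side when its exponent is zero. We find that (24) holds for

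$$
f(x)=e^{-s_+x_+-s_-x_-},\qquad f^\sharp=\big(\chi(s_+)+\chi(s_-)\big)f,
$$

for all imaginary $s_\pm$. Solving the resulting linear integral equation gives

$$
\mathbb E[\Theta f(V_t)]=e^{(t-t')(\chi(s_+)+\chi(s_-))}\,\mathbb E[\Theta f(V_{t'})]+o(1).
$$

By induction on the number of times, all finite-dimensional characteristic functions of $V$ converge to those of $(X^+,X^-)$, with $X_0^\pm=\ln z_\pm$.

Since $\ln w_t=3\ln L+\lambda t-K_t/n+o(1)$, this proves (3). The shape of the order book is the second assertion of Proposition 5. The theorem is proved. ∎

## V. STATISTICS OF PRICE AND VOLUME

### A. Fat Tails and the Hurst Exponent

By (2), the limiting price has jump measure

$$
\frac{\pi^2\,dx}{2\sinh^2x},\qquad x\ne0 .
$$

The density behaves as $x^{-2}$ for small jumps and is cut off as $e^{-2|x|}$ for large ones. An exponential truncation of this kind was postulated by Koponen (1995). Here it follows from the trading rules, and its scale is the width of the order book.

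As $t\to0$, Eq. (1) shows that $(P_t-P_0)/t$ tends to a Cauchy law with scale $\pi^3/2$. Expanding $\eta$ gives the variance $\pi^4t/6$ and the excess kurtosis $6/(5\pi^2t)$. The law becomes Gaussian as $t\to\infty$.

Define an effective Hurst exponent by

$$
H(t)=\frac{d\ln\mathbb E|P_t-P_0|}{d\ln t}.
$$

Then $1/2<H(t)<1$ for every $t$, with $H(0+)=1$ and $H(\infty)=1/2$. To see this, start from

$$
\mathbb E|P_t-P_0|=\frac2\pi\int_0^\infty(1-e^{-t\eta(k)})\,\frac{dk}{k^2}.
$$

An integration by parts shows that $1/H$ is the average of $k\eta'/\eta$ with weight $\eta e^{-t\eta}k^{-2}$. Since $\eta/k$ increases strictly and $\eta/k^2$ decreases strictly, this average lies strictly between $1$ and $2$. The weight escapes to large $k$ as $t\to0$, and concentrates at $k=0$ as $t\to\infty$.

This is the qualitative behavior that BPS reported for the urn model, although they measured the range of the price rather than its mean absolute increment.

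### B. Dependence on the Number of Agents

A diffusion constant of order $N^{-1/2}$ would make the price change over a time $L^3$ vanish. The theorem and Fatou's lemma give instead, for $s,t>0$,

$$
\liminf_{n\to\infty}\mathbb E\big(p_{(s+t)L^3}-p_{sL^3}\big)^2\ge\pi^4t/6 .
$$

The long-time prediction of Tang and Tian therefore fails for the diffusion model. Their short-time exponent $1/4$ is not contradicted. The two scalings are hard to separate at the sizes they simulated: from $N=400$ to $N=1000$, $N^{1/2}$ grows by a factor $1.58$ and $\ln^3(N/2)$ by $1.61$.

Tang and Tian also observed that the trading rate lies somewhat above its critical value and approaches it as $N$ grows. They left this unexplained. By (3), on the time scale $L^3$ the ratio of the two rates is $1+\pi^2/L^2+o(L^{-2})$.

### C. Trading Volume and Volatility Feedback

The processes $X^+$ and $X^-$ never jump together. By (3), a price jump of size $\Delta$ in either direction is accompanied by a shortfall of $n|\Delta|$ trades, to leading order. Large price moves in this market are episodes of low liquidity.

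The theorem also holds in trade time: the price of trade number $\lfloor tnL^3/2\rfloor$ converges to $P_t$. Indeed $K_u/n=\lambda u+O(\ln L)$ before $\sigma$, so this trade occurs at time $tL^3+O(L)$. By Proposition 5 and (12), the price changes by $o(1)$ in a time $O(L)$.

This covers one form of the volatility feedback proposed by BPS. Suppose that the drift and the diffusion constant of every agent are multiplied by a common positive factor, which may depend on the history of the market. Assume that its time integral is finite at finite times and diverges at infinity. Such feedback is a time change, so it leaves the law of the sequence of transaction prices unchanged. Eq. (1) therefore holds in trade time for every rule of this kind.

## VI. CONCLUDING REMARKS

In the urn model, Gaussian noise, a constant drift and blind copying are enough to produce a truncated Lévy flight. This confirms the main suggestion of BPS within their own model and identifies the law exactly.

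The result has limits. It concerns Brownian quotes rather than a price lattice. It gives finite-dimensional distributions on the scale $\ln^3N$, and does not treat $t\to\infty$ at fixed $N$. We expect the convergence to be logarithmically slow, so we claim no quantitative agreement with simulations of a few hundred agents. The stable index is $1$, below the value of about $1.4$ measured by Mantegna and Stanley.

Two variants studied by BPS remain open. Their simulations of volatility feedback rescale the step size, which is not a time change. Their mixed markets contain rational traders, who would add a restoring force to the flight.

## REFERENCES

- Bak, P., Paczuski, M., and Shubik, M. (1997). Physica A 246, 430; arXiv:cond-mat/9609144.
- Barkema, G. T., Howard, M. J., and Cardy, J. L. (1996). Phys. Rev. E 53, R2017.
- Benachour, S., Roynette, B., and Vallois, P. (1997). J. Funct. Anal. 144, 301.
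- Berestycki, J., Berestycki, N., and Schweinsberg, J. (2013). Ann. Probab. 41, 527.
- Biane, P., Pitman, J., and Yor, M. (2001). Bull. Amer. Math. Soc. 38, 435.
- Bramson, M. (1983). Mem. Amer. Math. Soc. 44, no. 285.
- Brunet, É., and Derrida, B. (2026). arXiv:2601.16029.
- Brunet, É., Derrida, B., Mueller, A. H., and Munier, S. (2006). Phys. Rev. E 73, 056126.
- Burdzy, K., and Quastel, J. (2006). Ann. Probab. 34, 2382; arXiv:math/0503395.
- Cont, R., and Bouchaud, J.-P. (2000). Macroecon. Dyn. 4, 170.
- Hallatschek, O. (2011). Proc. Natl. Acad. Sci. USA 108, 1783.
- Koponen, I. (1995). Phys. Rev. E 52, 1197.
- Maillard, P. (2016). Probab. Theory Relat. Fields 166, 1061; arXiv:1304.0562.
- Mandelbrot, B. (1963). J. Business 36, 394.
- Mantegna, R. N., and Stanley, H. E. (1995). Nature 376, 46.
- McKean, H. P. (1975). Comm. Pure Appl. Math. 28, 323.
- Neveu, J. (1988). In *Seminar on Stochastic Processes 1987*, Birkhäuser, 223.
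- Tang, L.-H., and Tian, G.-S. (1999). Physica A 264, 543; arXiv:cond-mat/9811114.
- Tough, O. (2023). arXiv:2306.03585.
- Villemonais, D. (2014). ESAIM Probab. Stat. 18, 441.
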